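\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Secant divisors on the generic curve and degrees of Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Farkas' dimension theorem for linear series with secant planes on a general curve. After specializing to a rational cuspidal curve, we compare the degrees of three Wronskians of polynomials. The argument uses neither limit linear series nor the Brill-Noether theorem.
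\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g$. We write $C_e$ for the variety of effective divisors of degree $e$ on $C$ and $G^r_d(C)$ for the variety of linear series $l=(L,V)$ of degree $d$ and dimension $r$. The expected dimension of the latter is
$$\rho(g,r,d):=g-(r+1)(g-d+r)=(r+1)(d-r)-rg.$$
For integers $0\leq f<e$, the divisors which fail by at least $f$ to impose independent conditions on $l$ form the locus
$$V_e^{e-f}(l):=\bigl\{D\in C_e:\ \dim\, V\cap H^0(L(-D))\geq r+1-e+f\bigr\}.$$
When $l$ embeds $C$ in $\PP^r$, these are the divisors of degree $e$ lying in an $(e-f-1)$-plane. Letting $l$ vary, we obtain the \emph{secant correspondence}
$$\Sigma_C:=\bigl\{(D,l)\in C_e\times G^r_d(C):\ D\in V_e^{e-f}(l)\bigr\}.$$
Our purpose is to give a simple proof of the main theorem of \cite{F1}, in the stronger form stated there after Theorem 0.1.

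\begin{theorem}[Farkas]\label{secant}
Let $d,r,e,f$ be non-negative integers with $f<e$ and $r-e+f\geq 0$. If $[C]\in\cM_g$ is general, then
$$\dim \Sigma_C\leq \rho(g,r,d)-f(r+1-e+f)+e.$$
The same bound therefore holds for $\{l\in G^r_d(C): V_e^{e-f}(l)\neq\emptyset\}$. Both varieties are empty when the right hand side is negative.
\end{theorem}

The opposite estimates are standard. Every component of $G^r_d(C)$ has dimension at least $\rho(g,r,d)$, and the secant condition is determinantal of codimension at most $f(r+1-e+f)$ (cf.\ \cite{ACGH}, Chapters II and IV). As in \cite{F1}, one obtains the following, whose second part had been conjectured by Coppens and Martens.

\begin{corollary}
Under the same hypotheses, $\Sigma_C$ is either empty or of pure dimension $\rho(g,r,d)-f(r+1-e+f)+e$. For $l$ general in a component of $G^r_d(C)$, the locus $V_e^{e-f}(l)$ is either empty or of pure dimension $e-f(r+1-e+f)$.
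\end{corollary}

The only earlier proof of the full theorem known to us is that of \cite{F1}, which is adapted to divisors with prescribed multiplicities in \cite{F2}. It uses a case analysis over $\overline{\cM}_{0,g}$ to find a flag curve on which the limit of $D$ is well placed. It then constructs three limit linear series on subcurves, applies the pointed Brill-Noether theorem of \cite{EH2} to each, and compares $\Sigma_C$ with the space of such triples. Cotterill \cite{Co} gave another argument with limit linear series, covering the emptiness statement when $\rho(g,r,d)=0$. The existence of series with secant planes is a separate question which we do not treat; see \cite{F1}, Theorem 0.5, and the recent work of Cela and Lian \cite{CL}.

Our proof runs as follows. If $\dim\Sigma_C=n$, then $D$ together with the ramification divisor of $l$ can be made to contain any $n$ points of $C$ (Section 1). This property passes to rational curves with $g$ cusps (Section 2). The cusps and the $n$ points form an arbitrary divisor of degree $g+n$ on $\PP^1$, whereas $D$ depends on only $e$ parameters. We can therefore keep $D$ fixed and send all but $e$ of these points to infinity, after which the theorem is a count of degrees (Section 3).

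Several ingredients are borrowed. The use of cuspidal curves, and the device of bounding a dimension by imposing extra ramification points, come from Eisenbud and Harris \cite{EH1}. We specialize functions and divisors in the manner of Deuring \cite{De}. Two ideas are Farkas': that $D$ should be separated from all but $e$ units of the genus, and that the vanishing sequence of $l$ should then be split in two. Our final count is a Wronskian form of his. The simplification comes from placing the cusps and the extra points in a single divisor, which is allowed to be non-reduced. One linear section of a projective variety then replaces the geometry of $\overline{\cM}_{0,g}$, and no space of linear series on a degenerate curve has to have its dimension estimated. Apart from textbook facts, we use only that a cuspidal curve can be smoothed.

\section{Ramification divisors of linear series}

In this section the ground field is algebraically closed of characteristic zero. We first recall the basic properties of Wronskians (cf.\ \cite{ACGH}, Chapter I, Exercises C). For a line bundle $L$ on a smooth curve $C$ of genus $g$, the Wronskian is a linear map
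$$\textstyle\bigwedge^{r+1}H^0(L)\longrightarrow H^0\bigl(L^{\otimes (r+1)}\otimes\omega_C^{\otimes r(r+1)/2}\bigr).$$
Let $l=(L,V)\in G^r_d(C)$. The Wronskian of a basis of $V$ is non-zero, and its divisor is the \emph{ramification divisor} $R(l)$, of degree $(r+1)(d+rg-r)$. If the sections in $V$ vanish at $p$ to the orders $\nu_0<\cdots<\nu_r$, then $R(l)$ has multiplicity $\sum_k(\nu_k-k)$ at $p$. Thus $p$ lies in $R(l)$ exactly when some divisor of $l$ contains $(r+1)p$.

When $C=\PP^1$ and a point $\infty$ has been chosen, a linear series of degree $d$ is a space $V$ of polynomials of degree at most $d$. We denote by $\delta(V)$ the degree of its Wronskian as a polynomial. This is the number of ramification points away from $\infty$, counted with multiplicity. If $V$ has a basis of degrees $d_1<\cdots<d_k$, the formula for the multiplicity at $\infty$ gives
\begin{equation}\label{degree}
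\delta(V)=d_1+\cdots+d_k-\binom{k}{2}.
\end{equation}

The next lemma converts dimension into incidence conditions.

\begin{lemma}\label{points}
Let $Z\subset C_e\times G^r_d(C)$ be a non-empty closed subset of dimension at least $n$. For every $Y\in C_n$ there is a pair $(D,l)\in Z$ with $D+R(l)\geq Y$.
\end{lemma}

\begin{proof}
We claim that the morphism $(D,l)\mapsto D+R(l)$ has finite fibres. The sum leaves finitely many choices for $D$ and $R(l)$. The divisor $R(l)$ determines $L^{\otimes(r+1)}$, so it leaves finitely many choices for $L$. For fixed $L$, the map $V\mapsto R(L,V)$ is given by linear forms in the Pl\"ucker coordinates with no common zero on the Grassmannian, so it contracts no curve. This proves the claim.

The image of $Z$ is therefore a closed subset $Z'$ of dimension at least $n$ in some symmetric product $C_N$. For $p\in C$, the divisor $p+C_{N-1}\subset C_N$ is ample, because its pull-back to $C^N$ is $\sum_k \mathrm{pr}_k^*(p)$. If $n\geq 1$, it follows that $\{E\in C_{N-1}: p+E\in Z'\}$ is non-empty of dimension at least $n-1$. We repeat this step for each point of $Y$.
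\end{proof}

\section{Specialization to rational cuspidal curves}

Let $Q$ be an effective divisor of degree $g$ on $\PP^1$, not necessarily reduced. We call a linear series $l=(L,V)$ on $\PP^1$ \emph{cuspidal along $Q$} if
$$R(l')\geq (\dim l')\cdot Q\quad\mbox{for every subseries } l'\subseteq l.$$
This is a closed condition on $(Q,l)$. Indeed, by multilinearity of the Wronskian it suffices to test the subseries spanned by subsets of one basis of $V$. Such a basis can be chosen locally on the Grassmannian, and an inequality between effective divisors is a closed condition.

We now show how cuspidal series arise as limits. Suppose that $Q$ is reduced, and let $X$ be the curve obtained from $\PP^1$ by replacing the local ring at each $x\in Q$ by its subring $\CC+\mathfrak m_x^2$. Then $X$ has $g$ ordinary cusps and arithmetic genus $g$, and we identify its points with those of $\PP^1$. An integral projective curve with planar singularities is smoothable (cf.\ \cite{H}, Section 29). Hence there is a flat projective family $\cX\rightarrow \mathrm{Spec}\ \CC[[t]]$ with special fibre $X$, whose generic fibre $C$ is a smooth curve of genus $g$ over $K:=\CC((t))$. The surface $\cX$ is normal, being Cohen-Macaulay and regular away from the cusps of $X$. All of this remains true when $t$ is replaced by one of its roots, that is, after any finite extension of $K$.

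The closure in $\cX$ of a closed point of $C$ is finite and flat over $\CC[[t]]$. Taking the cycle of its special fibre and extending by linearity, we attach to every divisor $E$ on $C$ a divisor $\overline E$ on $\PP^1$ of the same degree. It is effective if $E$ is. In the next lemma, series and divisors on $C$ are understood to be defined over $K$.

\begin{lemma}\label{limit}
Let $l$ be a $\mathfrak g^r_d$ on $C$, for any $r,d\geq 0$. Then $\overline l:=\{\overline E: E\in l\}$ is a $\mathfrak g^r_d$ on $\PP^1$, and it is cuspidal along $Q$.
\end{lemma}

\begin{proof}
The local ring $\OO\subset K(C)$ of $\cX$ at the generic point of $X$ is a discrete valuation ring with uniformizer $t$ and residue field $\CC(\PP^1)$. We write $\overline\phi$ for the residue of $\phi\in\OO$. Every unit $\phi$ of $\OO$ satisfies
\begin{equation}\label{div}
\overline{\dv\phi}=\dv\overline\phi.
\end{equation}
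To check this at $x\in X$, set $A:=\OO_{\cX,x}$. Since $\OO=A_{(t)}$, we may assume that $\phi\in A-tA$. As $t$ is prime in $A$, it is not a zero divisor on $A/(\phi)$, and both sides of (\ref{div}) have multiplicity $\mathrm{length}\ A/(t,\phi)$ at $x$ (cf.\ \cite{Fu}, Lemma A.2.7 and Example 1.2.3).

Write $l=\{E+\dv\phi: 0\neq\phi\in V\}$, where $V\subset K(C)$ has dimension $r+1$ over $K$. Since $K$ is complete, all norms on $V$ are equivalent, so $V\cap\OO$ is a free $\CC[[t]]$-module of rank $r+1$. Its image $\overline V\subset \CC(\PP^1)$ is $(V\cap\OO)/t(V\cap\OO)$, which has dimension $r+1$. Each non-zero element of $V$ becomes a unit of $\OO$ after multiplication by a power of $t$. By (\ref{div}) we get $\overline l=\{\overline E+\dv\psi: 0\neq \psi\in\overline V\}$, which is a $\mathfrak g^r_d$.

Let $x\in Q$, and suppose that there are $E_0,E_1\in l$ whose specializations have multiplicities $0$ and $1$ at $x$ respectively. Write $E_1-E_0=\dv\phi$ with $\phi$ a unit of $\OO$. The polar divisor of $\phi$ on $\cX$ is supported on the closure of $E_0$, which misses $x$. By normality $\phi$ is regular at $x$, so $\overline\phi\in\OO_{X,x}=\CC+\mathfrak m_x^2$. But (\ref{div}) says that $\overline\phi$ has a simple zero at $x$, a contradiction.

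Thus no subseries $l'\subseteq\overline l$ has both $0$ and $1$ among its vanishing orders $\nu_0<\nu_1<\cdots$ at $x$. It follows that $\nu_k\geq k+1$ for $k\geq 1$, so $R(l')$ has multiplicity at least $\dim l'$ at $x$.
\end{proof}

\section{The dimension of the secant correspondence}

In this section we prove Theorem \ref{secant}. We set
$$a:=r+1-e+f\geq 1,\qquad b:=e-f\geq 1,\qquad \rho:=\rho(g,r,d),$$
so that $a+b=r+1$. We may assume that $\Sigma_C$ is non-empty for general $C$, say of dimension $n\geq 0$, and we must show that $n\leq\rho-af+e$. As $C$ moves in a smooth family, the varieties $\Sigma_C$ are the fibres of a proper morphism. By semicontinuity, $\Sigma_C$ is non-empty of dimension at least $n$ for every smooth curve of genus $g$ over an algebraically closed field containing $\CC$.

We identify the space of effective divisors of degree $k$ on $\PP^1$ with $\PP^k$. Let
$$I\subset \PP^g\times\PP^n\times\PP^e\times G^r_d(\PP^1)\times G^{a-1}_{d-e}(\PP^1)$$
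be the closed set of all $(Q,Y,D,l,m)$ such that
\begin{enumerate}
\item[(i)] $D+m\subseteq l$;
\item[(ii)] $l$ and $m$ are cuspidal along $Q$;
\item[(iii)] $D+R(l)\geq rQ+Y$.
\end{enumerate}
The divisors $Q$, $Y$ and $D$ may be non-reduced and may meet one another.

\begin{proposition}\label{position}
There exist $(Q,Y,D,l,m)\in I$ and a point $\infty\in\PP^1$ outside the support of $D$, such that the part of $Q+Y$ away from $\infty$ has degree at most $e$.
\end{proposition}

\begin{proof}
We first show that every pair $(Q,Y)$ with $Q+Y$ reduced comes from a point of $I$. Take the family $\cX$ attached to $Q$ in Section 2, with generic fibre $C$. The points of $Y$ are smooth points of $X$, so by Hensel's lemma they lift to points $y_1,\ldots,y_n\in C(K)$. We apply Lemma \ref{points} to $\Sigma_C$ over an algebraic closure of $K$. It gives a divisor $D$ of degree $e$, a series $l$ of type $\mathfrak g^r_d$ and a series $m$ of type $\mathfrak g^{a-1}_{d-e}$, with $D+m\subseteq l$, such that for each $k$ either $D$ contains $y_k$ or some divisor of $l$ contains $(r+1)y_k$. After a finite extension, all these objects are defined over $K$.

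By Lemma \ref{limit}, the tuple $(Q,Y,\overline D,\overline l,\overline m)$ satisfies (i) and (ii), and every point of $Y$ lies in $\overline D$ or in $R(\overline l)$. By (ii) we have $R(\overline l)\geq rQ$. As $Y$ is reduced and disjoint from $Q$, condition (iii) holds as well.

Now let $T\subset\PP^e\times\PP^{g+n}$ be the image of $I$ under $(Q,Y,D,l,m)\mapsto (D,Q+Y)$. It is closed and, by what we have shown, it dominates $\PP^{g+n}$. Hence $\dim T\geq g+n$, and for some $D\in\PP^e$ the fibre $T_D\subset\PP^{g+n}$ is non-empty of dimension at least $g+n-e$. Choose any point $\infty$ outside the support of $D$. If $g+n\leq e$, any point of $T_D$ will do. Otherwise, the divisors containing $(g+n-e)\cdot\infty$ form a linear subspace of $\PP^{g+n}$ of dimension $e$, and this subspace must meet $T_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secant}]
Take $(Q,Y,D,l,m)$ and $\infty$ as in Proposition \ref{position}. Let $i$ and $j$ be the degrees of the parts of $Q$ and $Y$ away from $\infty$, so that $i+j\leq e$. Let $V$ and $M$ be the spaces of polynomials corresponding to $l$ and $m$.

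The divisor $R(l)$ has degree $(r+1)(d-r)=\rho+rg$. Since $\infty$ is not in $D$, condition (iii) shows that $R(l)$ has multiplicity at least $r(g-i)+(n-j)$ at $\infty$. Therefore
\begin{equation}\label{upper}
\delta(V)\leq \rho-n+ri+j.
\end{equation}

The divisor $D$ is cut out by a polynomial $h$ of degree exactly $e$, and $hM\subset V$ by (i). Of the $a+b$ degrees of non-zero polynomials in $V$, exactly $a$ occur in $hM$. Choose one polynomial in $V$ of each remaining degree, and let $U$ be their span, of dimension $b$. Since $\binom{a+b}{2}=\binom a2+\binom b2+ab$, formula (\ref{degree}) gives
$$\delta(V)=\bigl(\delta(M)+ae\bigr)+\delta(U)-ab=\delta(M)+\delta(U)+af.$$
By (ii) we have $\delta(M)\geq (a-1)i$ and $\delta(U)\geq (b-1)i$. Hence
\begin{equation}\label{lower}
\delta(V)\geq (r-1)i+af.
\end{equation}
Comparing (\ref{upper}) with (\ref{lower}), we obtain
\[
n\leq\rho-af+i+j\leq \rho(g,r,d)-f(r+1-e+f)+e.\qedhere
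\]
\end{proof}

\begin{remark}
The same proof applies to divisors with prescribed multiplicities. Fix a partition $e=\mu_1+\cdots+\mu_k$, and in the definitions of $\Sigma_C$ and $I$ allow only divisors of the form $D=\mu_1p_1+\cdots+\mu_kp_k$. This condition is closed and is preserved by specialization. Since $D$ now depends on $k$ parameters, the proof of Proposition \ref{position} gives $i+j\leq k$. The bound becomes $\rho(g,r,d)-f(r+1-e+f)+k$, which is the estimate of \cite{F2}, Theorem 1.1, for generalized de Jonqui\`eres divisors.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Volume I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[CL]{CL} A. Cela and C. Lian, \emph{Brill-Noether existence with secants}, arXiv:2609.26713.

\bibitem[Co]{Co} E. Cotterill, \emph{Geometry of curves with exceptional secant planes: linear series along the general curve}, Math. Z. \textbf{267} (2011), 549--582.

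\bibitem[De]{De} M. Deuring, \emph{Reduktion algebraischer Funktionenk\"orper nach Primdivisoren des Konstantenk\"orpers}, Math. Z. \textbf{47} (1942), 643--654.

\bibitem[EH1]{EH1} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[EH2]{EH2} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[F1]{F1} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. London Math. Soc. \textbf{78} (2008), 418--440; arXiv:0704.0874.

\bibitem[F2]{F2} G. Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[H]{H} R. Hartshorne, \emph{Deformation theory}, Graduate Texts in Math. 257, Springer, 2010.

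\end{thebibliography}

\end{document}
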